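\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\PP}{\mathscr{P}_2(\mathbb{R}^d)}
\newcommand{\w}{\mathcal{W}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\de}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HH}{\mathcal{H}^1}

\title[Sharp criteria for non-smooth interaction potentials]{Sharp criteria for gradient flows of non-smooth interaction potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q22, 35Q70, 34A36, 49J52}

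\begin{document}

\begin{abstract}
We study the nonlocal interaction equation whose kernel is the minimal subgradient $\de^oW$ of an even $\lambda$-convex potential. Carrillo, Lisini and Mainini proved that it describes the Wasserstein gradient flow of the interaction energy $\w$ when $W$ is convex, radial and of at most quadratic growth. We show that a pointwise three-point inequality is necessary and sufficient for the identity $\de^o\w(\mu)=\de^oW*\mu$. We then determine the radial potentials in any dimension, and the convex potentials in the plane, for which the equation is solvable for all data. For the other potentials in these classes, some datum with three particles admits no solution at all. A growth restriction remains only for non-radial potentials and non-compactly supported measures, and it concerns only the jumps of $\nabla W$. We also characterize the whole strong subdifferential of $\w$.
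\end{abstract}

\maketitle

\section{Introduction}

We describe a population of particles by a measure $\mu$ in $\PP$, the space of Borel probability measures with finite second moment. A pair of particles located at $x$ and $y$ stores the energy $\bW(x,y)$, so that the energy of the population is
\begin{equation}\label{energy}
\w(\mu):=\frac12\iint \bW(x,y)\,d\mu(x)\,d\mu(y).
\end{equation}
Two assumptions are in force throughout:
\begin{itemize}
\item[\it i)] $\bW:\rd\times\rd\to\R$ satisfies $\bW(x,y)=\bW(y,x)$;
\item[\it ii)] $\bW(x,y)-\frac\lambda2(|x|^2+|y|^2)$ is convex for some $\lambda\le0$.
\end{itemize}
No upper bound is imposed, so $\w$ takes values in $(-\infty,+\infty]$. Our main results concern the convolution case:
\begin{itemize}
\item[\it iii)] $\bW(x,y)=W(x-y)$, where $W$ is then even and $\lambda$-convex.
\end{itemize}
To control the tails of measures with unbounded support we also use:
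\begin{itemize}
\item[\it iv)] $W$ is radial, or $\operatorname{diam}\de W(v)\le C(1+|v|)$ for all $v\in\rd$.
\end{itemize}
Every $\lambda$-convex potential of at most quadratic growth satisfies {\it iv)}.

Let $\eta(v):=\de^oW(v)$ be the element of least norm in the subdifferential $\de W(v)$. The map $\eta$ is odd, Borel and defined everywhere. We study the equation
\begin{equation}\label{main}
\de_t\mu_t=\dv\big((\de^oW*\mu_t)\,\mu_t\big).
\end{equation}
By a \emph{solution} on $[0,T)$ we mean a continuous curve in $\PP$ that satisfies \eqref{main} in distributions, with $\eta(x-y)\in L^1(\mu_t\times\mu_t)$ for a.e.\ $t$ and $\|\eta*\mu_t\|_{L^2(\mu_t)}\in L^2_{\rm loc}(0,T)$. The two integrability requirements are automatic under quadratic growth.

Formally, \eqref{main} is the gradient flow of $\w$ for the Wasserstein distance. The true velocity of that flow is $-\de^o\w(\mu_t)$, where $\de^o\w$ is the minimal Wasserstein subgradient. The issue is therefore the identity
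\begin{equation}\label{formula}
\de^o\w(\mu)=\de^oW*\mu .
\end{equation}
For convex differentiable potentials with a doubling property, it is proved in \cite[\S10.4]{AGS}. For $\lambda$-convex potentials of quadratic growth that are $C^1$ away from the origin, it is proved in \cite{CDFLS}. When these potentials are Lipschitz, the solutions are described by Filippov characteristics in \cite{CJLV}.

The closest result is the main theorem of Carrillo, Lisini and Mainini \cite{CLM}. It gives \eqref{formula}, and a unique gradient flow solution of \eqref{main}, for convex radial potentials of at most quadratic growth, with any number of singularities. The same paper shows that \eqref{formula} can fail without convexity or without radial symmetry. It does not determine which potentials satisfy \eqref{formula}, or whether \eqref{main} can still be solved when \eqref{formula} fails.

More recently, Cavagnari, Savar\'e and Sodini \cite{CSS} have developed a general theory of gradient flows of functionals that are convex along all transport plans; see also \cite{PS,UT}. This theory provides the flow without growth conditions, with a velocity defined as an abstract minimal section. Our task is to identify that velocity in terms of $W$.

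\subsection*{The main results}
We say that $W$ satisfies the \emph{three-point condition} if
\begin{equation}\label{TP}\tag{TP}
\big\la \de^oW(z+v)-\de^oW(z),\;p-\de^oW(v)\big\ra\ge0
\qquad\text{for all } z,v\in\rd,\ p\in\de W(v).
\end{equation}
This is a restriction only at the \emph{singular points} $v\neq0$, those where $W$ is not differentiable.

\begin{theorem}\label{thmA}
Assume i)--iv). The following are equivalent.
\begin{itemize}
\item[(a)] Condition \eqref{TP} holds.
\item[(b)] Identity \eqref{formula} holds for every $\mu\in\PP$ with $\de\w(\mu)\ne\emptyset$.
\item[(c)] There is a map $K:\rd\to\rd$ such that $\de^o\w(\mu)=K*\mu$ for every $\mu$ supported on at most three points.
\item[(d)] For all masses $m_1,\dots,m_N>0$ with sum one and all initial positions, there are locally Lipschitz curves with
$\frac{d^+}{dt}x_i=-\sum_jm_j\,\de^oW(x_i-x_j)$ at every $t\ge0$.
\end{itemize}
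If they hold, then for every $\mu_0\in\PP$ equation \eqref{main} has exactly one solution on $[0,\infty)$ starting from $\mu_0$, and this solution is the gradient flow of $\w$.
\end{theorem}

If $W$ is convex and radial and $v\neq0$, then $p-\de^oW(v)$ is a nonnegative multiple of $v$, and \eqref{TP} follows from the monotonicity of $\de W$. Thus Theorem~\ref{thmA} contains the main theorem of \cite{CLM}, with no growth condition. It also covers non-radial and non-convex potentials that are singular on hypersurfaces.

Solvability of \eqref{main} is a subtler matter, because it requires \eqref{formula} only at almost every time. It involves the following weaker condition at a given point $v$:
\begin{equation}\label{TPw}\tag{TP$'$}
\big\la \nabla W(z+v)-\nabla W(z),\;p-\de^oW(v)\big\ra\ge0
\qquad\text{for all } p\in\de W(v)\text{ and a.e. } z\in\rd.
\end{equation}
We call $v$ a \emph{crease point} if $\de W(v)$ is a nondegenerate segment and there is a $C^1$ hypersurface $\Sigma\ni v$ such that $\de W(v')\to\de W(v)$ in the Hausdorff distance as $\Sigma\ni v'\to v$. For $d=1$, $\Sigma$ is a point. All nonzero singular points are crease points if $W$ is radial, or more generally if $W(x)=W_0(x)+w(|Ax|)$ with $W_0\in C^1$ and $A$ invertible.

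\begin{theorem}\label{thmB}
Assume i)--iv), and consider the solvability of \eqref{main} on $[0,\infty)$ for every datum in $\PP$.
\begin{itemize}
\item[(A)] If every nonzero singular point of $W$ is a crease point, then solvability is equivalent to \eqref{TP}, and also to the validity of \eqref{TPw} at every $v$.
\item[(B)] If $d=2$ and $W$ is convex, then solvability is equivalent to the validity of \eqref{TPw} at $\HH$-almost every $v$.
\end{itemize}
In both cases, if the criterion fails, there is a datum with three atoms from which \eqref{main} has no solution on any interval $[0,T)$.
\end{theorem}

The two criteria are really different, as Example~\ref{twofoci} shows. For radial potentials, which include all even potentials on the line, part (A) takes the following form.

\begin{coro}\label{radial}
Let $W(x)=w(|x|)$ be $\lambda$-convex, of arbitrary growth. Equation \eqref{main} is solvable for all data if and only if the following holds whenever $|v|=r>0$ and $w'_-(r)<w'_+(r)$. The function
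\[
D_v(z):=\la\nabla W(z+v)-\nabla W(z),v\ra
\]
is a.e.\ nonnegative if $w'_+(r)>0$, and a.e.\ nonpositive if $w'_-(r)<0$.
\end{coro}

Without {\it iv)}, Theorems~\ref{thmA} and \ref{thmB} remain true for compactly supported measures and data. Their proofs use a description of the entire strong subdifferential of $\w$ under {\it i)} and {\it ii)} alone (Theorem~\ref{char}). This description settles the question raised in \cite[Remark 3.3]{CLM}.

Two points are left open. We do not know whether {\it iv)} can be removed for measures with unbounded support. Also, outside the classes (A) and (B), for instance for polyhedral potentials in dimension $d\ge3$, we do not characterize the solvability of \eqref{main}. There we only have the sufficient condition \eqref{TP} and the necessary condition of Proposition~\ref{sliding}.

\subsection*{Plan of the paper}
Section~\ref{sec:flow} recalls the construction of the gradient flow. Section~\ref{sec:char} characterizes the strong subdifferential. Theorem~\ref{thmA} is proved in Section~\ref{sec:conv}, and Theorem~\ref{thmB} in Section~\ref{sec:part}. Section~\ref{sec:ex} contains examples. Numbered references to \cite{CLM} follow its arXiv version.

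\section{Wasserstein subdifferential and gradient flow solutions}\label{sec:flow}

\subsection{Subdifferentials and the Lagrangian lifting}
The subdifferential of a finite $\lambda$-convex function $V$ on $\R^k$ has nonempty compact convex values, is locally bounded and has closed graph. We use three more elementary facts.
\begin{itemize}
\item[(F1)] If $p\in\de V(a)$ and $q\in\de V(b)$, then $\la p-q,a-b\ra\ge\lambda|a-b|^2$.
\item[(F2)] If $u_j=u+t_j\sigma+o(t_j)$ with $t_j\downarrow0$, and $q_j\in\de V(u_j)$, then every limit point of $(q_j)$ maximizes $\la\cdot,\sigma\ra$ on $\de V(u)$. This follows from (F1).
\item[(F3)] If $V$ is convex, $p\in\de V(a)$, $q\in\de V(b)$ and $\la p-q,a-b\ra=0$, then $p$ and $q$ are subgradients at every point of the segment $[a,b]$.
\end{itemize}

Let $d_W$ be the quadratic Wasserstein distance, and let $\w(\mu)<\infty$. A field $\xi\in L^2(\mu;\rd)$ belongs to the \emph{strong subdifferential} $\de_S\w(\mu)$ if
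\begin{equation}\label{subdiff}
\w(\nu)-\w(\mu)\ge\int\Big(\la\xi(x),y-x\ra+\frac\lambda2|y-x|^2\Big)\,d\gamma(x,y)
\end{equation}
for all $\nu\in\PP$ and all transport plans $\gamma$ from $\mu$ to $\nu$. It belongs to $\de\w(\mu)$ if, for each $\nu$, \eqref{subdiff} holds for some optimal plan. In that case it holds for all optimal plans, by $\lambda$-convexity along geodesics and \cite[Lemma 7.2.1]{AGS}. So $\de\w(\mu)$ is closed and convex. When it is nonempty, we denote its element of least norm by $\de^o\w(\mu)$.

Given a probability space $(\Omega,\mathbb P)$, set
\[
H:=L^2(\Omega;\rd),\qquad \Phi(X):=\w(X_\#\mathbb P).
\]
The functional $\Phi$ is $\lambda$-convex, lower semicontinuous by Fatou's lemma, and finite on bounded maps. This lifting goes back to P.-L.~Lions. The next two statements are versions of results in \cite{CSS}, and we include short proofs in the form we need.

\begin{lem}\label{lift}
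Let $X\in H$ have law $\mu$.
\begin{itemize}
\item[(a)] If $\xi\in\de_S\w(\mu)$, then $\xi\circ X\in\de\Phi(X)$. If $\Xi\in\de\Phi(X)$ and $\mathbb E[\Xi\,|\,X]=\xi\circ X$, then $\xi\in\de_S\w(\mu)$.
\item[(b)] $\de\w(\mu)\neq\emptyset$ if and only if $\de\Phi(X)\ne\emptyset$. In that case $\de^o\w(\mu)\in\de_S\w(\mu)$ and $\de^o\Phi(X)=\de^o\w(\mu)\circ X$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For the first claim, take $\gamma=(X,Y)_\#\mathbb P$ in \eqref{subdiff}. For the second, subtract $\frac\lambda2(|x|^2+|y|^2)$ from $\bW$ to reduce to the convex case. Let $b(x)$ be the conditional mean of $y$ given $x$ under $\gamma$. Jensen's inequality gives
\[
\w(\nu)\ge\Phi(b\circ X)\ge\Phi(X)+\la\Xi,b\circ X-X\ra_H=\w(\mu)+\int\la\xi(x),y-x\ra\,d\gamma .
\]

(b) Let $\xi\in\de\w(\mu)$. Since $d_W(\mu,Y_\#\mathbb P)\le\|Y-X\|$ and $\lambda\le0$, we have
\[
\Phi(Y)-\Phi(X)\ge-\|\xi\|\,\|Y-X\|+\tfrac\lambda2\|Y-X\|^2 .
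\]
By the Hahn--Banach theorem, $\de\Phi(X)$ contains an element of norm at most $\|\xi\|$. Conversely, by (a), the conditional expectation of $\de^o\Phi(X)$ defines an element of $\de_S\w(\mu)$. Its norm is strictly smaller unless $\de^o\Phi(X)$ is a function of $X$. These two observations give (b).
\end{proof}

\subsection{The gradient flow}
We recall the Hilbertian theory \cite[Chapter III]{Brezis}. For each $X_0\in H$ there is a unique continuous curve $X:[0,\infty)\to H$ starting from $X_0$, locally absolutely continuous on $(0,\infty)$, with $\dot X_t\in-\de\Phi(X_t)$ a.e. It is locally Lipschitz on $(0,\infty)$, and its right derivative equals $-\de^o\Phi(X_t)$ at every $t>0$. Both properties extend to $t=0$ if $\de\Phi(X_0)\neq\emptyset$. The distance between two such curves grows at most by the factor $e^{-\lambda t}$.

\begin{theorem}\label{flow}
Let $\mu_0\in\PP$ and $0<T\le\infty$. There is exactly one continuous curve $\mu:[0,T)\to\PP$ starting from $\mu_0$ such that, for some Borel field $\xi$,
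\[
\de_t\mu_t=\dv(\xi_t\mu_t),\qquad \xi_t\in\de_S\w(\mu_t)\ \text{ for a.e. }t,\qquad \|\xi_t\|_{L^2(\mu_t)}\in L^2_{\rm loc}(0,T).
\]
Every such field satisfies $\xi_t=\de^o\w(\mu_t)$ for a.e.\ $t$. Moreover $\mu_t=(X_t)_\#\mu_0$, where $X$ is the gradient flow of $\Phi$ in $L^2(\mu_0;\rd)$ with $X_0=\id$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lift}(b), $\dot X_t=-\de^o\w(\mu_t)\circ X_t$ for a.e.\ $t$. This gives existence, a Borel field being obtained by conditioning $-\dot X$ on $(t,X_t)$.

Now take any pair $(\mu,\xi)$ as in the statement, and $0<s<t<T$. The superposition principle \cite[Theorem 8.2.1]{AGS} provides a process $(Y_r)_{r\in[s,t]}$ with laws $\mu_r$, absolutely continuous paths and $\dot Y_r=-\xi_r(Y_r)$. By Lemma~\ref{lift}(a), $Y$ is a gradient flow of $\Phi$. Hence $\xi_r=\de^o\w(\mu_r)$ for a.e.\ $r$. Given two such curves, glue their processes along an optimal plan at time $s$. This gives
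\[
d_W(\mu^1_t,\mu^2_t)\le e^{-\lambda(t-s)}d_W(\mu^1_s,\mu^2_s),
\]
and uniqueness follows as $s\downarrow0$.
\end{proof}

We call this curve the \emph{gradient flow} of $\w$. Under quadratic growth it coincides, by uniqueness, with the gradient flow solution of \cite{CLM}.

\section{Characterization of the strong subdifferential}\label{sec:char}

Let $\mathcal S(\mu)$ be the set of maps $\zeta\in L^1(\mu\times\mu;\rd)$ such that
\begin{equation}\label{selection}
\big(\zeta(x,y),\zeta(y,x)\big)\in\de\bW(x,y)\qquad\text{for $\mu\times\mu$-a.e. }(x,y).
\end{equation}
After a modification on a symmetric null set, we may assume that $\zeta$ is Borel and that \eqref{selection} holds everywhere. We write $\bar\zeta(x):=\int\zeta(x,y)\,d\mu(y)$.

\begin{theorem}\label{char}
Assume i) and ii). For every $\mu\in\PP$,
\[
\de_S\w(\mu)=\big\{\bar\zeta:\ \zeta\in\mathcal S(\mu),\ \bar\zeta\in L^2(\mu;\rd)\big\}.
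\]
In particular, $\w(\mu)<\infty$ whenever the set on the right is nonempty.
\end{theorem}

Under quadratic growth, the inclusion $\supset$ and the representation of the single element $\de^o\w(\mu)$ are Theorems 3.1 and 3.4 of \cite{CLM}. As in that paper, we regularize $\bW$ by Moreau--Yosida approximation.

\begin{proof}
Subtracting the quadratic term, we may assume that $\bW$ is convex. We work in $H=L^2(\mu;\rd)$, where $\de_S\w(\mu)=\de\Phi(\id)$ by Lemma~\ref{lift}(a).

\emph{The inclusion $\supset$.} Let $\zeta\in\mathcal S(\mu)$ with $\bar\zeta\in H$, and choose $x_0$ with $\zeta(x_0,\cdot)\in L^1(\mu)$. By (F1) at the points $(x,y)$ and $(x_0,y)$,
\[
\la\zeta(x,y),x-x_0\ra\ge\la\zeta(x_0,y),x-x_0\ra .
\]
The right side is $\mu\times\mu$-integrable, and the left side has the finite iterated integral $\int\la\bar\zeta,x-x_0\ra\,d\mu$. By Tonelli's theorem, $\la\zeta(x,y),x\ra\in L^1(\mu\times\mu)$. For bounded $Y$ we can therefore integrate the inequality
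\[
\bW(Y(x),Y(y))\ge\bW(x,y)+\la\zeta(x,y),Y(x)-x\ra+\la\zeta(y,x),Y(y)-y\ra .
\]
We obtain $\w(\mu)<\infty$ and
\begin{equation}\label{ineq}
\Phi(Y)\ge\Phi(\id)+\la\bar\zeta,Y-\id\ra_H .
\end{equation}
If $Y\in H$ only satisfies $\Phi(Y)<\infty$, Fubini's theorem gives $y_0$ with $\bW(Y(\cdot),y_0)\in L^1(\mu)$. Let $Y_k=Y$ where $|Y|\le k$, and $Y_k=y_0$ elsewhere. Then $Y_k\to Y$ in $H$ and $\Phi(Y_k)\to\Phi(Y)$ by dominated convergence. Hence \eqref{ineq} holds for all $Y\in H$.

\emph{The inclusion $\subset$.} Let $\xi\in\de\Phi(\id)$. Then $\id$ is the unique minimizer of
\[
\Psi(Y):=\Phi(Y)-\la\xi,Y\ra_H+\tfrac12\|Y-\id\|^2 .
\]
Let $\bW_n(P):=\min_Q\{\bW(Q)+\frac n2|P-Q|^2\}$. These functions are symmetric and convex, have Lipschitz gradients, and increase to $\bW$. Define $\Phi_n$ and $\Psi_n$ accordingly, and let $X_n$ minimize $\Psi_n$. Strong convexity gives
\[
\Psi_n(X_n)+\tfrac12\|X_n-\id\|^2\le\Psi_n(\id)\le\Psi(\id).
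\]
The sequence $(X_n)$ is bounded because $\Psi_n\ge\Psi_1$. Monotonicity in $n$ and weak lower semicontinuity of each $\Psi_k$ give $\liminf\Psi_n(X_n)\ge\min\Psi=\Psi(\id)$. Therefore $X_n\to\id$ in $H$.

Set $P_n(x,y):=(X_n(x),X_n(y))$ and $G_n:=\nabla\bW_n(P_n)$. By symmetry, $G_n$ has the form $(\zeta_n(x,y),\zeta_n(y,x))$. The Euler equation reads $\bar\zeta_n=\xi+\id-X_n$, so $\bar\zeta_n\to\xi$ in $H$. The Legendre transforms satisfy $\bW^*\le\bW_n^*$, whence
\[
\iint\bW^*(G_n)\le\iint\big(\la G_n,P_n\ra-\bW_n(P_n)\big)\le2\la\bar\zeta_n,X_n\ra_H-2\Phi_1(X_n)\le C .
\]
Since $\bW$ is finite, $\bW^*$ is superlinear and bounded below. Along a subsequence, $\zeta_n$ therefore converges weakly in $L^1(\mu\times\mu)$ to some $\zeta$, and $\bar\zeta=\xi$.

Finally, $G_n\in\de\bW(P_n-G_n/n)$, and $P_n-G_n/n\to(x,y)$ in $L^1$, hence a.e.\ along a subsequence. By Mazur's lemma, convex combinations of the tails of $(G_n)$ converge a.e.\ to $(\zeta(x,y),\zeta(y,x))$. As $\de\bW$ is upper semicontinuous with compact convex values, \eqref{selection} follows.
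\end{proof}

\begin{remark}
Remark 3.3 of \cite{CLM} asks whether all subgradients come from selections. The answer is yes for $\de_S\w$, by Theorem~\ref{char}, and no for $\de\w$. Indeed, let $\bW=0$ and let $\mu$ be uniform on the unit disc. The field $x^\perp$ is orthogonal in $L^2(\mu)$ to all gradients, so it belongs to $\de\w(\mu)$ by Brenier's theorem. But $\mathcal S(\mu)=\{0\}$.
\end{remark}

\section{The convolution case}\label{sec:conv}

From now on {\it iii)} holds. Then $\de\bW(x,y)=\{(p,-p):p\in\de W(x-y)\}$, and \eqref{selection} becomes
\[
\zeta(x,y)=-\zeta(y,x)\in\de W(x-y).
\]
The selection may depend on the pair $(x,y)$ and not only on $x-y$; see Example~\ref{pair}. Since $|\eta(x-y)|\le|\zeta(x,y)|$, the map $\eta(x-y)$ belongs to $\mathcal S(\mu)$ as soon as $\mathcal S(\mu)\neq\emptyset$.

We record two consequences of Theorems~\ref{flow} and \ref{char}. First:
\begin{equation}\label{reduction}
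\parbox{0.85\textwidth}{a curve solves \eqref{main} on $[0,T)$ if and only if it is the gradient flow and \eqref{formula} holds along it at a.e.\ time.}
\end{equation}
Second, (F1) gives $\la\bar\zeta(x)-\bar\zeta(y),x-y\ra\ge\lambda|x-y|^2$ a.e. Hence $|X_t(x)-X_t(y)|\le e^{-\lambda t}|x-y|$ for a.e.\ $(x,y)$, and the gradient flow preserves compactness of the support.

\subsection{A comparison principle for selections}

\begin{pro}\label{comparison}
Assume iv), or that $\mu$ has compact support. Let $\xi=\de^o\w(\mu)=\bar\zeta$ with $\zeta\in\mathcal S(\mu)$, and set $\theta(x,y):=\zeta(x,y)-\eta(x-y)$. If
\begin{equation}\label{triple}
\la\theta(x,y),\,\eta(x-z)-\eta(y-z)\ra\ge0\qquad\text{for $\mu^{\otimes3}$-a.e. }(x,y,z),
\end{equation}
then $\xi=\eta*\mu$.
\end{pro}

\begin{proof}
The map $\theta$ is antisymmetric and integrable. We must show that $e:=\bar\theta=\xi-\eta*\mu$ vanishes.

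\emph{Step 1: a pointwise inequality.} Let $E$ be a symmetric Borel set on which $\theta$ is bounded. For $s\in[0,1]$, the selection $\zeta-s1_E\theta$ defines an element of $\de_S\w(\mu)$ by Theorem~\ref{char}. Minimality of $\xi$ and antisymmetry give $\iint_E\la\xi(x)-\xi(y),\theta\ra\le0$. Since $E$ is arbitrary, $\la\xi(x)-\xi(y),\theta(x,y)\ra\le0$ a.e. Subtracting the integral of \eqref{triple} in $z$, we get
\begin{equation}\label{sign}
\la e(x)-e(y),\theta(x,y)\ra\le0\qquad\text{for a.e. }(x,y).
\end{equation}

\emph{Step 2: a tail estimate.} We claim that, after a translation of $\mu$,
\[
M(x):=\int_{\{|y|\le|x|\}}|\theta(x,y)|\,d\mu(y)\quad\text{belongs to }L^2(\mu).
\]
This is clear if $\mu$ has compact support or if $\operatorname{diam}\de W(v)\le C(1+|v|)$. So let $W$ be radial. Put $\zeta_0(x,y):=\zeta(x,y)-\lambda(x-y)$ and $g:=|\zeta_0|$. Then $\bar\zeta_0\in L^2(\mu)$, and $\zeta_0$ is a subgradient of a convex radial function at $x-y$. Hence $\zeta_0$ is a nonnegative multiple of $x-y$, and $g(x,y)\le g(x',y')$ whenever $|x-y|<|x'-y'|$. Translate so that $C_0:=\int g(0,y)\,d\mu(y)<\infty$, and fix $x\ne0$.

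The points $y$ with $|x-y|<|y|$ contribute at most $C_0$ to $\int g(x,y)\,d\mu(y)$. All other points satisfy $\la x-y,x\ra\ge|x|^2/2$. If in addition $|y|\le|x|$, then $|x-y|\le2|x|$, so $\la\zeta_0(x,y),x/|x|\ra\ge g(x,y)/4$. Pairing $\bar\zeta_0(x)$ with $x/|x|$, we find
\[
\int_{\{|y|\le|x|\}}g(x,y)\,d\mu(y)\le4|\bar\zeta_0(x)|+5C_0 .
\]
Since $|\theta|\le2g+2|\lambda||x-y|$, the claim follows.

\emph{Step 3: truncation.} Let $\alpha_k:=\min\{1,k/|e|\}$ and $e_k:=\alpha_ke$. If $|e(x)|\ge|e(y)|$, write
\[
e_k(x)-e_k(y)=\alpha_k(x)\big(e(x)-e(y)\big)-\big(\alpha_k(y)-\alpha_k(x)\big)e(y),
\]
and argue symmetrically otherwise. By \eqref{sign},
\begin{equation}\label{trunc}
2\|e_k\|^2\le2\int\la e,e_k\ra\,d\mu=\iint\la\theta,e_k(x)-e_k(y)\ra\le\iint|\theta|\,R_k,
\end{equation}
where
\[
R_k:=|\alpha_k(x)-\alpha_k(y)|\min\{|e(x)|,|e(y)|\}\le\min\{|e_k(x)|,|e_k(y)|\}.
\]
By symmetry, the last integral in \eqref{trunc} is at most $2\int M|e_k|\,d\mu$. Thus $\|e_k\|\le\|M\|$, and $e\in L^2(\mu)$. In the same way, $|\theta|\min\{|e(x)|,|e(y)|\}$ is integrable. It dominates $|\theta|R_k$, and $R_k\to0$ pointwise. Letting $k\to\infty$ in \eqref{trunc} gives $e=0$.
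\end{proof}

\subsection{The three-point condition}

\begin{proof}[Proof of Theorem \ref{thmA}]
(a)$\Rightarrow$(b). By Lemma~\ref{lift} and Theorem~\ref{char}, $\de^o\w(\mu)=\bar\zeta$ for some $\zeta\in\mathcal S(\mu)$. Condition \eqref{TP}, with $v=x-y$, $p=\zeta(x,y)$ and $y-z$ in place of $z$, is exactly \eqref{triple}. Apply Proposition~\ref{comparison}.

(b)$\Rightarrow$(d). Take the gradient flow of $\Phi$ on $\Omega=\{1,\dots,N\}$ with weights $m_i$, and use Lemma~\ref{lift}(b).

(d)$\Rightarrow$(c). The curves in (d) form a gradient flow of $\Phi$, so their right derivative at $t=0$ is $-\de^o\Phi(X_0)$. Thus (c) holds with $K=\eta$.

(c)$\Rightarrow$(a). The measure $\delta_0$ gives $K(0)=0$. For $\mu=\frac12(\delta_0+\delta_v)$, the strong subgradients take the values $p/2$ at $v$ and $-p/2$ at $0$, with $p\in\de W(v)$. Hence $K=\eta$.

Condition \eqref{TP} is trivial if $v=0$. If $z=0$ or $z=-v$, it reduces to $\la\eta(v),p-\eta(v)\ra\ge0$, which holds by minimality of $\eta(v)$. Otherwise consider, for $0<m<1$, the measure
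\begin{equation}\label{three}
\mu=\frac m2\,\delta_{z+v}+\frac m2\,\delta_z+(1-m)\,\delta_0 .
\end{equation}
By assumption, $\xi=\eta*\mu$ has least norm in $\de_S\w(\mu)$. Replace the selection $\eta(v)$ on the pair $(z+v,z)$ by $\eta(v)+s(p-\eta(v))$, and make the opposite change on the pair $(z,z+v)$. Differentiating the squared norm at $s=0^+$ gives
\[
0\le\la\xi(z+v)-\xi(z),p-\eta(v)\ra=\big\la m\,\eta(v)+(1-m)\big(\eta(z+v)-\eta(z)\big),\,p-\eta(v)\big\ra .
\]
Letting $m\downarrow0$ yields \eqref{TP}.

The last assertion of the theorem follows from (b), Theorem~\ref{flow} and \eqref{reduction}.
\end{proof}

Assumption {\it iv)} entered only through Proposition~\ref{comparison}, and the same will be true in the next section. This justifies the statement on compact supports made in the Introduction.

\section{Particle systems and solvability}\label{sec:part}

\subsection{Three particles and non-existence}
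The obstruction to solving \eqref{main} is a sliding motion in the sense of Filippov \cite{Filippov}. A third particle presses the relative position of a pair against the singular set, where the force $\de^oW$ is too weak to balance it. By (F2), the hypersurface in the definition of a crease point $v$ is orthogonal at $v$ to the segment $\de W(v)$. So the next statement applies at every nonzero crease point, with $E=\Sigma$.

\begin{pro}\label{sliding}
Let $v_0\neq0$, let $\de W(v_0)$ be a nondegenerate segment, and let $\Sigma$ be a $C^1$ hypersurface through $v_0$, orthogonal there to this segment. Let $E\subset\Sigma$ be a Borel set containing $v_0$ such that $\de W(v)\to\de W(v_0)$ in the Hausdorff distance as $E\ni v\to v_0$. Assume one of the following:
\begin{itemize}
\item[(1)] $E=\Sigma$;
\item[(2)] $d=2$, $W$ is convex, and $E$ has density one in $\Sigma$ at $v_0$.
\end{itemize}
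If \eqref{TPw} fails at $v_0$, there is a datum with three atoms from which \eqref{main} has no solution on any interval $[0,T)$.
\end{pro}

\begin{proof}
Choose $p\in\de W(v_0)$ and $z_0$, with $W$ differentiable at $z_0$ and $z_0+v_0$, such that
\[
f:=\nabla W(z_0+v_0)-\nabla W(z_0)\quad\text{satisfies}\quad\la f,p-\eta(v_0)\ra<0 .
\]
The points $0$, $z_0$ and $z_0+v_0$ are distinct, since $v_0$ is singular. Let $n$ be the unit vector in the direction of $p-\eta(v_0)$, and write
\[
\de W(v_0)=q+[a,b]\,n,\qquad \eta(v_0)=q+cn,\qquad q\perp n .
\]
Here $c$ is the point of $[a,b]$ nearest to $0$, and $c<b$. Hence $c\ge0$. Fix $\beta\in(c,b)$. Since $\la f,n\ra<0<\beta$, there is $m\in(0,1)$ with
\[
m\beta+(1-m)\la f,n\ra=0 .
\]
Take the datum \eqref{three} with $z=z_0$ and $v=v_0$, and suppose that a solution exists. By \eqref{reduction} and Theorem~\ref{flow}, it consists of three particles, which are Lipschitz near $t=0$ and move with velocity $-\eta*\mu_t$ at a.e.\ time. The difference $v(t)$ of the first two positions satisfies
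\[
\dot v=-m\,\eta(v)-(1-m)f+o(1)\qquad\text{for a.e. $t$, as }t\downarrow0 .
\]
Near $v_0$, write $v=\pi+\rho n$ with $\pi\in\Sigma$. Then $\rho(0)=0$. Since $\eta(v(t))$ is within $o(1)$ of $\de W(v_0)$,
\begin{equation}\label{components}
\dot\rho=m\big(\beta-\la\eta(v),n\ra\big)+o(1),\qquad
\dot\pi=-h+o(1),
\end{equation}
where $h:=m(q+\beta n)+(1-m)f$ is orthogonal to $n$.

Call $t$ \emph{good} if $\pi(t)\in E$. At good times, $\de W(\pi)$ is within $o(1)$ of $\de W(v_0)$. Applying (F1) at $v$ and $\pi$ when $\rho\ne0$, and the continuity of the least-norm point under Hausdorff convergence when $\rho=0$, we find
\[
\la\eta(v),n\ra\ge b-o(1)\ \text{ if }\rho>0,\qquad
\la\eta(v),n\ra\le c+o(1)\ \text{ if }\rho\le0 .
\]
So there is $\kappa>0$ such that, at a.e.\ small good time, $\dot\rho\le-\kappa$ if $\rho>0$ and $\dot\rho\ge\kappa$ if $\rho\le0$. But $\dot\rho=0$ a.e.\ on $\{\rho=0\}$. It follows that $\frac{d}{dt}|\rho|\le-\kappa$ at a.e.\ small good time.

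In case (1) all small times are good. In case (2), convexity and $0\in\de W(0)$ give $\la q+\beta n,v_0\ra\ge0$. Also $\la f,v_0\ra>0$, since otherwise (F3) would force $f=0$. Thus $h\neq0$, and by \eqref{components} the map $t\mapsto\pi(t)$ is bi-Lipschitz for small $t$. By the density assumption, the times in $(0,t)$ that are not good have measure $o(t)$.

In both cases, as $\rho$ is Lipschitz, we reach the contradiction $|\rho(t)|\le-\kappa t+o(t)$.
\end{proof}

\subsection{The case of crease points}
The next lemma passes from almost every $z$ to singular values of $z$.

\begin{lem}\label{lines}
Let $n,v\in\rd$ satisfy $\la n,\nabla W(z+v)-\nabla W(z)\ra\ge0$ for a.e.\ $z$. Suppose that $\de W(u)$ and $\de W(u+v)$ are contained in lines $\ell$ and $\ell'$. Then
\[
\la n,\eta(u+v)-\eta(u)\ra\ge0
\]
provided that $\ell$ and $\ell'$ are not parallel, or are both parallel to $n$, or coincide.
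\end{lem}

\begin{proof}
Let $\omega,\omega'$ be unit vectors along $\ell,\ell'$, and let $\sigma$ be orthogonal to neither. Choose $u_j=u+t_j\sigma+o(t_j)$, with $t_j\downarrow0$, at which the assumed inequality holds. By (F2),
\begin{equation}\label{ends}
\la n,q^\sigma(u+v)-q^\sigma(u)\ra\ge0,
\end{equation}
where $q^\sigma(\cdot)$ is the maximizer of $\la\cdot,\sigma\ra$ on $\de W(\cdot)$.

If the lines are not parallel, the signs of $\la\sigma,\omega\ra$ and $\la\sigma,\omega'\ra$ can be chosen independently. The inequality then holds for all pairs of endpoints of the two subdifferentials, hence for all pairs of their elements.

In the other two cases we can take $\omega'=\omega$ with $\la n,\omega\ra\ge0$, and write
\[
\de W(u)=q+[a,b]\,\omega,\qquad\de W(u+v)=q'+[a',b']\,\omega,
\]
where $q,q'\perp\omega$ and $\la n,q'-q\ra=0$. If $\la n,\omega\ra=0$ there is nothing to prove. Otherwise, \eqref{ends} with $\sigma=\pm\omega$ gives $a'\ge a$ and $b'\ge b$. The point of an interval nearest to $0$ is a nondecreasing function of both endpoints, and the claim follows.
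\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(A)]
By Theorem~\ref{thmA}, \eqref{TP} implies solvability. By Proposition~\ref{sliding}, local solvability for all data with three atoms implies \eqref{TPw} at every $v$. It remains to deduce \eqref{TP} from this last property.

Let $v\ne0$, $p\in\de W(v)$ and $n:=p-\eta(v)\neq0$. We prove \eqref{TP} at $z=u$. As before, we may assume $u\ne0$ and $u+v\neq0$. Then $\de W(u)$ and $\de W(u+v)$ are contained in lines. By Lemma~\ref{lines}, we need only consider the case in which both lines have a common direction $\omega$ that is not parallel to $n$.

Let $\Sigma$ be the hypersurface associated with $v$. Its tangent space at $v$ is $n^\perp$. Given $\sigma\in\rd$ and $\tau\perp n$, choose $v_j=v+t_j\tau+o(t_j)$ in $\Sigma$, with $t_j\downarrow0$. There are $p_j\in\de W(v_j)$ with $p_j-\eta(v_j)\to n$. Choose $u_j=u+t_j\sigma+o(t_j)$ such that the inequality in \eqref{TPw} holds for $v_j$, $p_j$ and $z=u_j$. If $\sigma$ and $\sigma+\tau$ are not orthogonal to $\omega$, then (F2) gives
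\[
\la n,q^{\sigma+\tau}(u+v)-q^\sigma(u)\ra\ge0 .
\]
Since $\omega$ is not parallel to $n$, the number $\la\tau,\omega\ra$ is arbitrary. We thus reach all pairs of endpoints, and \eqref{TP} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{radial}]
For $|v|=r>0$ we have $\de W(v)=[w'_-(r),w'_+(r)]\,v/r$. At a singular point, the set $\de W(v)-\eta(v)$ contains a positive multiple of $v$ exactly when $w'_+(r)>0$, and a negative one exactly when $w'_-(r)<0$. So the stated condition is \eqref{TPw} at every $v$.
\end{proof}

\subsection{The convex planar case}

\begin{proof}[Proof of Theorem \ref{thmB}(B)]
\emph{Necessity.} The singular set of a convex function on $\R^2$ is covered, up to an $\HH$-null set, by countably many $C^1$ curves \cite{Alberti}. Let $\Sigma$ be one of them. At $\HH$-a.e.\ $v_0\in\Sigma$ the locally Lipschitz function $W|_\Sigma$ is differentiable, and then $\de W(v_0)$ lies in a line normal to $\Sigma$. The map $v\mapsto\de W(v)$ is Borel for the Hausdorff distance. By Lusin's theorem, $\HH$-a.e.\ $v_0\in\Sigma$ is a density point of a compact set $E\subset\Sigma$ on which this map is continuous. Hence Proposition~\ref{sliding} applies at $\HH$-a.e.\ singular point. If the criterion fails, it provides a datum with three atoms and no solution.

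\emph{Sufficiency.} Let $N$ be an $\HH$-null Borel set outside which \eqref{TPw} holds, and let $\mu_t=(X_t)_\#\mu_0$ be the gradient flow. By \eqref{reduction} and Proposition~\ref{comparison}, it is enough to check \eqref{triple} at a.e.\ time.

\emph{Step 1: constraints valid at a.e.\ time.} For a.e.\ pair of initial points, the curve $v(t)=X_t(x)-X_t(y)$ is locally absolutely continuous on $(0,\infty)$. At a.e.\ time, $\frac d{dt}W(v)=\la p,\dot v\ra$ for every $p\in\de W(v)$. Moreover, $\dot v=0$ a.e.\ on $\{v\in N\}$, by the area formula. By Fubini's theorem, for a.e.\ $t$ the measure $\mu=\mu_t$ and the field $\xi=\de^o\w(\mu)=\bar\zeta$ have the following property, for $\mu\times\mu$-a.e.\ $(x,y)$:
\begin{itemize}
\item[(P1)] if $\xi(x)\ne\xi(y)$, then $x-y\notin N$, and $\de W(x-y)$ lies in a line orthogonal to $\xi(x)-\xi(y)$.
\end{itemize}
Fix such a time. We claim that, for $\mu^{\otimes3}$-a.e.\ $(x,y,z)$:
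\begin{itemize}
\item[(P2)] if $\xi(x)=\xi(y)$, then $\zeta(x,z)$ and $\zeta(y,z)$ belong to $\de W(x-z)\cap\de W(y-z)$, while $0$ and $\zeta(x,y)$ belong to $\de W(s(x-y))$ for all $s\in[0,1]$.
\end{itemize}
Up to a null set, the pairs with $\xi(x)=\xi(y)$ lie in the countably many sets $A\times A$, where $A$ is a level set of $\xi$ of positive measure. For a.e.\ $(x,y)\in A\times A$,
\[
0=\la\xi(x)-\xi(y),x-y\ra=\int\la\zeta(x,z)-\zeta(y,z),x-y\ra\,d\mu(z).
\]
The integrand is nonnegative, so it vanishes a.e. By (F3), this proves the first part of (P2). For a.e.\ $(x,y,z)\in A^3$, add the three cyclic permutations of the identity $\la\zeta(x,z)-\zeta(y,z),x-y\ra=0$. The result is
\[
\la\zeta(x,y),x-y\ra+\la\zeta(y,z),y-z\ra+\la\zeta(z,x),z-x\ra=0 .
\]
Each term is nonnegative because $0\in\de W(0)$, so each vanishes. The second part of (P2) now follows from (F3).

\emph{Step 2: verification of \eqref{triple}.} Take a triple $(x,y,z)$ all of whose permutations satisfy (P1) and (P2). Set
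\[
v:=x-y,\qquad u:=y-z,\qquad n:=\theta(x,y),
\]
and assume $n\neq0$, so that $v\ne0$. We must show that $\la n,\eta(u+v)-\eta(u)\ra\ge0$.

First, $n$ and $v$ satisfy the hypothesis of Lemma~\ref{lines}. If $\xi(x)\ne\xi(y)$, this is \eqref{TPw} at $v\notin N$. If $\xi(x)=\xi(y)$, then (P2) gives $\eta(sv)=0$ and $n\in\de W(sv)$ for $s\in[0,1]$. In this case choose $s\in(0,1)$ with $sv\notin N$ and $(1-s)v\notin N$, and add the inequalities \eqref{TPw} for these two consecutive increments. We now distinguish three cases.

\emph{Case 1: $\xi(z)$ differs from both $\xi(x)$ and $\xi(y)$.} By (P1), $\de W(u)$ and $\de W(u+v)$ lie in lines orthogonal to $\xi(y)-\xi(z)$ and $\xi(x)-\xi(z)$, respectively. Suppose that these lines are parallel. If $\xi(x)=\xi(y)$, they meet by (P2), so they coincide. If $\xi(x)\neq\xi(y)$, they are orthogonal to $\xi(x)-\xi(y)$. So is $n$, by (P1), and since $d=2$ the lines are parallel to $n$. Thus Lemma~\ref{lines} always applies.

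\emph{Case 2: $\xi(x)=\xi(y)=\xi(z)$.} Then $\eta(u)=\eta(u+v)=0$ by (P2).

\emph{Case 3: $\xi(z)$ equals exactly one of $\xi(x)$ and $\xi(y)$.} Inequality \eqref{triple} is symmetric in $x$ and $y$, so let $\xi(z)=\xi(y)\ne\xi(x)$. Applying (P2) to $(y,z,x)$, we get $\eta(u)=0$ and $\zeta(x,y)\in\de W(u+v)$. By (P1), both $\de W(v)$ and $\de W(u+v)$ lie in lines orthogonal to $\xi(x)-\xi(y)$, that is, parallel to $n$. Moreover,
\[
\la\zeta(x,y),n\ra=\la\eta(v),n\ra+|n|^2>0 .
\]
So $\de W(u+v)$ is a segment parallel to $n$, possibly degenerate, that contains a point with positive $n$-component. Its point of least norm satisfies $\la\eta(u+v),n\ra\ge0$, as required.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Non-radial potentials]
Let $W=W_0+W_1$, where $W_0$ is even, convex and $C^1$, and $W_1$ is convex and radial. Since $\la\nabla W_0(v),v\ra\ge0$, the vector $p-\eta(v)$ is a nonnegative multiple of $v$ for $v\neq0$. Hence \eqref{TP} holds. It also holds, coordinate by coordinate, for $W(x)=\sum_iw_i(x_i)$ with $w_i$ even and convex. In particular, \eqref{main} is well posed for the $\ell^1$ norm in every dimension.
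\end{example}

\begin{example}[A sharp threshold]
For $c,r>0$, consider the repulsive-attractive potential
\[
W(x)=\tfrac14|x|^4-\tfrac12|x|^2+c\,(|x|-r)^+ .
\]
Equation \eqref{main} is solvable for all data if and only if $r\ge2$. Indeed, the inequality $\la|a|^2a-|b|^2b,a-b\ra\ge\frac14|a-b|^4$ gives $D_v\ge\frac14r^4-r^2$ for $|v|=r$. If $r\ge2$, this is nonnegative and $w'_-(r)>0$, so Corollary~\ref{radial} applies. If $r<2$, then $D_v<0$ near $z=-v/2$, while $D_v>0$ for large $|z|$. At least one of the two sign conditions is required, and both fail.
\end{example}

\begin{example}[Attraction and repulsion at the same singularity]\label{pair}
On the line, $W(x)=|\sin x|$ satisfies \eqref{TP}, because $\eta$ is $\pi$-periodic and the singular set is $\pi\mathbb Z$. The potential $W(x)=\frac12|x^2-1|$ of \cite[Example 4.6]{CLM} does not, and here a bad datum is explicit. For
\[
\mu=\tfrac1{10}\delta_0+\tfrac7{10}\delta_1+\tfrac2{10}\delta_2,
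\]
we have $\bar\zeta=0$ exactly when $\zeta(1,0)=-\frac47$ and $\zeta(2,1)=-\frac27$. Thus $\mu$ is stationary for the gradient flow, while $\eta*\mu(0)=-\frac25$. By \eqref{reduction}, equation \eqref{main} has no solution starting from $\mu$.

The two pairs have the same difference but need different subgradients. So the selection in the converse part of \cite[Corollary 4.2]{CLM} must be allowed to depend on $(x,y)$. We have not used that corollary.
\end{example}

\begin{example}[Solvability without the three-point condition]\label{twofoci}
In the plane, let $W(x)=|x-e_1|+|x+e_1|$. Its only singular points are $\pm e_1$, so \eqref{main} is solvable for all data by Theorem~\ref{thmB}(B). On the other hand, $\de W(e_1)$ is the closed unit disc centered at $e_1$, and $\eta(e_1)=0$. The vector
\[
f=\nabla W(e_1+e_2)-\nabla W(e_2)=\Big(\tfrac2{\sqrt5},\ 1+\tfrac1{\sqrt5}-\sqrt2\Big)
\]
is not parallel to $e_1$, so $\la f,p\ra<0$ for some $p$ in this disc. Hence \eqref{TP} fails, and \eqref{formula} fails for some measure with three atoms.
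\end{example}

\begin{example}[A convex potential with no solution]
Let $W(x)=\varphi(\max\{|x_1|,|x_2|\})$, with $\varphi'=1$ on $(0,1)$ and $\varphi'=k>1$ on $(1,\infty)$. This is the pyramid of \cite[Example 4.7]{CLM}. At $v=(s,s)$ with $0<s<1$ we have $\de W(v)=[e_1,e_2]$, so \eqref{TPw} requires $\nabla W(z+v)-\nabla W(z)$ to be orthogonal to $e_1-e_2$. Near $z=(1-s/2,0)$ this difference equals $(k-1)e_1$. Thus \eqref{TPw} fails along a segment. By Theorem~\ref{thmB}(B), some datum with three atoms admits no solution of \eqref{main}.
\end{example}

\begin{thebibliography}{CDFLS}

\bibitem[A]{Alberti} G. Alberti, \emph{On the structure of singular sets of convex functions}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 17--27.

\bibitem[AGS]{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

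\bibitem[B]{Brezis} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem[CDFLS]{CDFLS} J. A. Carrillo, M. Di Francesco, A. Figalli, T. Laurent, D. Slep\v{c}ev, \emph{Global-in-time weak measure solutions and finite-time aggregation for nonlocal interaction equations}, Duke Math. J. \textbf{156} (2011), 229--271.

\bibitem[CJLV]{CJLV} J. A. Carrillo, F. James, F. Lagouti\`ere, N. Vauchelet, \emph{The Filippov characteristic flow for the aggregation equation with mildly singular potentials}, arXiv:1409.2811.

\bibitem[CLM]{CLM} J. A. Carrillo, S. Lisini, E. Mainini, \emph{Gradient flows for non-smooth interaction potentials}, Nonlinear Anal. \textbf{100} (2014), 122--147; arXiv:1206.4453.

\bibitem[CSS]{CSS} G. Cavagnari, G. Savar\'e, G. E. Sodini, \emph{A Lagrangian approach to totally dissipative evolutions in Wasserstein spaces}, arXiv:2305.05211.

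\bibitem[F]{Filippov} A. F. Filippov, \emph{Differential equations with discontinuous righthand sides}, Kluwer, Dordrecht, 1988.

\bibitem[PS]{PS} A. Pinzi, G. Savar\'e, \emph{Totally convex functions, $L^2$-optimal transport for laws of random measures, and solution to the Monge problem}, arXiv:2509.01768.

\bibitem[UT]{UT} F. Urrea, E. Treum\'un, \emph{Pontryagin maximum principle for non-smooth state-constrained control problems over Wasserstein spaces}, arXiv:2609.17197.

\end{thebibliography}

\end{document}
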